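\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
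\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bad}{Bad}

\title[Prime values of linear forms on matrix groups]
{Simultaneous Prime Values of Linear Forms on Arithmetic and Thin Matrix Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Bourgain--Gamburd--Sarnak conjecture on prime points for
systems of linear forms of finite complexity on $\SL_n(\Z)$, $n\ge3$, on
$\Sp_{2n}(\Z)$, $n\ge2$, and on integral orthogonal groups of Witt index
at least three in at least seven variables. Thus any number of
affine-linear forms in the matrix entries, with pairwise independent
linear parts and no local obstruction, are simultaneously prime on a
Zariski dense set. Up to repeated forms, the linear systems left out
contain a problem of twin-prime type. The theorem extends to the split
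exceptional groups other than $E_8$, and to a class of thin groups, with
no spectral hypothesis. We restrict the forms to translates of an affine
lattice inside the group. A sequence of moves along polynomial curves
produces a translate with no local obstruction, to which the
Green--Tao--Ziegler theorem applies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G\subset\SL_N$ be a connected, absolutely almost simple algebraic
group over $\Q$, and let $\Gamma$ be a Zariski dense subgroup of
$G(\Z)=G(\Q)\cap\SL_N(\Z)$. A system $\bff=(f_1,\ldots,f_t)$ of functions
in $\Q[G]$ is \emph{admissible} on $\Gamma$ if the $f_i$ are integer
valued on $\Gamma$ and, for every $q\ge1$, the product
$f_1(g)\cdots f_t(g)$ is coprime to $q$ for some $g\in\Gamma$. We ask
whether the set
\begin{equation}\label{eq:target}
 \cP(\Gamma,\bff)=\{g\in\Gamma: f_1(g),\ldots,f_t(g)\text{ are all prime}\}
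\end{equation}
is Zariski dense in $G$. Throughout, an integer is called prime when its
absolute value is a prime number.

Bourgain, Gamburd and Sarnak \cite[Conjecture 1.4]{BGS} conjectured that
this is so for every admissible system of irreducible functions when $G$
is simply connected. The affine sieve \cite{BGS,SGS} gives values with a
bounded number of prime factors. Nevo and Sarnak \cite{NS} obtained primes
for the $n^2$ entries of a matrix of given determinant, $n\ge3$, and Horesh
and Nevo \cite{HN} did so for the coordinates on several other
hypersurfaces. Both papers fix most coordinates and solve one linear
equation in the others by Vinogradov's method. Bourgain and Kontorovich
\cite{BK} treated a single linear form on thin subgroups of $\SL_2(\Z)$
with large critical exponent. The circle method \cite{CM} needs far more
variables than equations. We know of no earlier result for a general
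system of linear forms on the groups below, or even for the entries of a
symplectic similitude.

\begin{theorem}\label{thm:main}
Let $G$ be one of the following groups in its standard representation:
\begin{enumerate}
\item $\SL_n$ with $n\ge3$;
\item $\Sp_{2n}$ with $n\ge2$;
\item the special orthogonal group of a nondegenerate rational quadratic
form in at least seven variables, of Witt index at least three over $\Q$.
\end{enumerate}
Let $\Gamma$ have finite index in $G(\Z)$, let $t\ge1$, and let
\[
 f_i(g)=\tr(A_ig)+b_i\qquad(1\le i\le t),
\]
where $b_i\in\Q$ and the $A_i$ are nonzero rational matrices, no two of
them proportional. If $\bff$ is admissible on $\Gamma$, then
$\cP(\Gamma,\bff)$ is Zariski dense in $G$.
\end{theorem}

If $A_i$ and $A_j$ are proportional, then $f_j=af_i+b$. For $b=0$,
admissibility forces $a=\pm1$, and one of the two forms can be dropped.
For $b\ne0$ the conclusion would solve a binary problem such as the twin
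prime conjecture. So the theorem covers every linear system on these
groups that does not contain such a problem.

The group $\Gamma$ contains affine lattices of dimension at least two, and
on each of them the $f_i$ form an ordinary linear system. The obstacle is
that a form may vanish modulo a prime on the whole lattice, and the primes
for which this happens change when the lattice is moved. We move it in
such a way that one of these primes disappears and no new one is created.

\section{Flat families and the general theorem}\label{sec:general}

We keep the standing assumptions on $G$ and $\Gamma$ from the first
paragraph of the introduction, so $\Gamma$ may have infinite index in
$G(\Z)$. Write $\fg$ for the complex Lie algebra of $G$. A system $\bff$
has \emph{finite complexity} if each $f_i$ is nonconstant on $G$ and
$1,f_i,f_j$ are linearly independent on $G$ whenever $i\ne j$.

A \emph{flat family} for $(\Gamma,\bff)$ is a morphism
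$\varphi:\A^d\to G$, with entries in $\Z[s_1,\ldots,s_d]$, such that
$\varphi(0)=1$, $\varphi(\Z^d)\subset\Gamma$, and
\begin{equation}\label{eq:restricted}
 \psi_i(g,h;\bs):=f_i\bigl(g\varphi(\bs)h\bigr)
\end{equation}
has total degree at most one in $\bs$, for all $i$ and all
$g,h\in G(\CC)$. Its \emph{tangent space} is the image of $d\varphi_0$ in
$\fg$. A subspace $\fu\subset\fg$ is \emph{separating} if, for any two
independent linear forms on $\fg$, there is a $k\in G(\CC)$ such that
their restrictions to $\Ad(k)\fu$ are independent.

\begin{theorem}\label{thm:general}
Let $\bff$ be admissible on $\Gamma$ and of finite complexity. If
$(\Gamma,\bff)$ has a flat family with separating tangent space, then
$\cP(\Gamma,\bff)$ is Zariski dense in $G$.
\end{theorem}

\begin{corollary}\label{cor:thin}
Suppose that $\fg$ is not of type $A$, and that $\Gamma$ contains $1+X$
and $1+Y$, where $X,Y$ are linearly independent and
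\begin{equation}\label{eq:squarezero}
 X^2=XY=YX=Y^2=0.
\end{equation}
Then $\cP(\Gamma,\bff)$ is Zariski dense for every admissible system of
finite complexity whose members are affine-linear in the matrix entries.
\end{corollary}

Proposition~\ref{prop:thin} gives groups of infinite index that satisfy
this hypothesis. In the next statement $\theta$ is the highest root.

\begin{corollary}\label{cor:split}
Let $G$ be split over $\Q$, of type $B_r$ $(r\ge3)$, $D_r$ $(r\ge4)$,
$E_6$, $E_7$, $F_4$ or $G_2$. Suppose that
$|\langle\mu,\theta^\vee\rangle|\le1$ for every weight $\mu$ of the
representation $G\subset\SL_N$. Then the conclusion of
Corollary~\ref{cor:thin} holds for every $\Gamma$ of finite index in
$G(\Z)$.
\end{corollary}

The weight condition holds for the vector and spin representations, for
the representations of $E_6,E_7,F_4,G_2$ of dimensions $27,56,26,7$, and
for direct sums of these and their duals.

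For symplectic matrices the local conditions can be worked out completely.
Put $J=\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)$.

\begin{corollary}\label{cor:symplectic}
Let $n\ge2$ and let $m$ be a nonzero integer. The matrices with all entries
prime are Zariski dense in the variety
\[
 V_m=\{x\in M_{2n\times2n}:x\tp Jx=mJ\}
\]
if and only if $4\mid m$.
\end{corollary}

This is a system of $n(2n-1)$ quadratic equations in $4n^2$ prime
unknowns. The method also reaches some functions of degree two.

\begin{theorem}\label{thm:forms}
Let $F(y)=\sum_{i\le j}a_{ij}y_iy_j$ be a nondegenerate integral quadratic
form in a row vector of $n\ge5$ variables, of Witt index at least two over
$\Q$. Suppose that, for every prime $p$, the reduction of $F$ is
$\SL_n(\F_p)$-equivalent to a form with no zero coefficient. Then the
$g\in\SL_n(\Z)$ for which all $n(n+1)/2$ coefficients of $F(yg)$ are prime
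are Zariski dense in $\SL_n$.
\end{theorem}

The only analytic input is the theorem of Green, Tao and Ziegler, recalled
in Section~\ref{sec:primes}. Section~\ref{sec:geometry} shows that the
restricted system \eqref{eq:restricted} has finite complexity for generic
$(g,h)$ and that its forms vanish identically only in codimension two.
The central step is Theorem~\ref{thm:move}, which removes the local
obstructions. The results above are deduced in Section~\ref{sec:finish}.

\section{Prime values on an affine lattice}\label{sec:primes}

Affine-linear forms $\psi_1,\ldots,\psi_t:\Z^d\to\Z$ have \emph{no local
obstruction} if, for every prime $p$, there is an $\bs\in\Z^d$ with
$p\nmid\psi_1(\bs)\cdots\psi_t(\bs)$.

\begin{proposition}\label{prop:GTZ}
Suppose that $\psi_1,\ldots,\psi_t$ have no local obstruction, and that
their linear parts are nonzero and pairwise nonproportional. Then the
$\bs\in\Z^d$ at which all the $\psi_i$ are prime are Zariski dense in
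$\A^d$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the von Mangoldt function. The main theorem of
\cite{GT1}, made unconditional by \cite{GT2,GTZ}, gives for convex
$K\subset[-T,T]^d$ on which all the $\psi_i$ are positive
\begin{equation}\label{eq:GTZ}
 \sum_{\bs\in K\cap\Z^d}\ \prod_{i=1}^t\Lambda(\psi_i(\bs))
 =\vol(K)\prod_p\beta_p+o(T^d),
\end{equation}
where
\[
 \beta_p=p^{-d}(1-1/p)^{-t}\,
 \#\{\bs\in\F_p^d:\psi_1(\bs)\cdots\psi_t(\bs)\ne0\}=1+O(p^{-2}).
\]
Every $\beta_p$ is positive, so the product is positive.

Choose a point of $(-1,1)^d$ at which no linear part vanishes. After
changing signs of the forms, all linear parts are positive on a small
closed box $K_0$ around it. For $K=TK_0$ and large $T$, the sum
\eqref{eq:GTZ} is $\gg T^d$. Points where some $\psi_i$ is a proper prime
power contribute $O(T^{d-1/2}\log^tT)$. The zeros of a fixed nonzero
polynomial contribute $O(T^{d-1}\log^tT)$. Hence that polynomial cannot
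vanish at all the prime points.
\end{proof}

\section{The geometry of the restricted forms}\label{sec:geometry}

\subsection{Products of polynomial curves}

A \emph{$\Gamma$-curve} is a morphism $u:\A^1\to G$ with entries in
$\Z[\sigma]$ such that $u(0)=1$ and $u(\Z)\subset\Gamma$. Its conjugates
by elements of $\Gamma$ are again $\Gamma$-curves. The following fact is
standard.

\begin{lemma}\label{lem:generate}
A nonconstant $\Gamma$-curve $u$ has $\Gamma$-conjugates $u_1,\ldots,u_r$
for which
\begin{equation}\label{eq:U}
 U(\bsig)=u_r(\sigma_r)\cdots u_1(\sigma_1)
\end{equation}
is a dominant morphism $\A^r\to G$.
\end{lemma}

\begin{proof}
Choose such a product for which the closure $W$ of the image has the
largest dimension. If $w$ is a $\Gamma$-conjugate of $u$, the closure of
$w(\A^1)W$ is irreducible and contains $W$, so it equals $W$. Thus $W$ is
stable under the closed subgroup $G'$ generated by the images of all such
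$w$. This subgroup is infinite, and it is normalized by $\Gamma$, hence by
$G$. Since $G$ is almost simple, $G'=G$ and $W=G$.
\end{proof}

\subsection{Planes in a simple Lie algebra}

By a plane we mean a two-dimensional linear subspace. Write $E_{ij}$ for
the matrix units. The next lemma is related to Kostant's description of
the submodules of $\bigwedge\fg$ spanned by commutative subalgebras
\cite{Kostant}. We prove it directly.

\begin{lemma}\label{lem:planes}
If $\fg$ is not of type $A$, every subspace of dimension at least two is
separating. If $\fg=\mathfrak{sl}_n$ with $n\ge3$, a subspace is separating
provided it contains a conjugate of each of the planes
\begin{equation}\label{eq:twoplanes}
 \langle E_{1n},E_{2n}\rangle,\qquad\langle E_{1n},E_{1,n-1}\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Fix a maximal torus and opposite Borel subgroups $B,B^-$ containing it. We
first list the $B$-stable planes. Such a plane contains a $B$-stable line,
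which must be $\fg_\theta$. It is spanned by this line and a weight vector
$v$ of weight $\mu\ne\theta$. For some simple root $\alpha$ we have
$[\fg_\alpha,v]\ne0$, and therefore $\mu+\alpha=\theta$. As the rank is at
least two, $\mu\ne0$. So the plane is
\[
 P_\alpha=\fg_\theta\oplus\fg_{\theta-\alpha},
\]
where $\alpha$ is simple and $\theta-\alpha$ is a root. These $\alpha$ are
the neighbors of the extra node of the extended Dynkin diagram. Outside
type $A$ there is exactly one. For $\mathfrak{sl}_n$ there are two, and
they give \eqref{eq:twoplanes}. Likewise, a $B^-$-stable plane has the
form $P_\alpha^-=\fg_{-\theta}\oplus\fg_{\alpha-\theta}$.

Call two planes \emph{paired} if the Killing form gives a perfect pairing
between them. This condition is open and $G$-invariant, and $P_\alpha$ is
paired with $P_\alpha^-$.

Let $\fu$ be a subspace as in the statement. Let $\mathcal U$ be the
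closure, in the Grassmannian, of the set of conjugates of planes in $\fu$.
By Borel's fixed point theorem \cite[Theorem 10.4]{Borel}, $\mathcal U$
contains a $B$-stable plane. Hence it contains every $P_\alpha$: outside
type $A$ because there is only one, and in type $A$ by hypothesis.

Suppose that $\fu$ is not separating. Identifying $\fg^*$ with $\fg$ by
the Killing form, we obtain a plane paired with no member of $\mathcal U$.
The planes with this property form a nonempty closed $G$-stable set. By the
fixed point theorem this set contains some $P_\alpha^-$, although
$P_\alpha^-$ is paired with $P_\alpha\in\mathcal U$. This is a
contradiction.
\end{proof}

\subsection{Independence and the degenerate locus}

Assume the hypotheses of Theorem~\ref{thm:general}. A separating subspace
is nonzero, so the restriction $u$ of $\varphi$ to some coordinate axis is
a nonconstant $\Gamma$-curve. Fix $U$ as in Lemma~\ref{lem:generate}.

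\begin{lemma}\label{lem:independent}
For $(g,h)$ in a nonempty open subset of $G\times G$, the linear parts of
the forms $\psi_i(g,h;\cdot)$ are nonzero and pairwise nonproportional.
\end{lemma}

\begin{proof}
The conditions are open and $G\times G$ is irreducible, so we may check
them one at a time, each at one point.

If $f_i(gu(\sigma)h)$ were constant in $\sigma$ for all $g,h$, then
$f_i\circ U$ would be constant in each variable. Then $f_i$ would be
constant on $G$. So $f_i$ is nonconstant on some curve $gu(\sigma)h$, and
the linear part of $\psi_i(g,h;\cdot)$ is nonzero.

Let $j\ne i$. The map $(f_i,f_j):G\to\A^2$ sends the curve just found onto
a line. If the map were not dominant, the closure of its image would be an
irreducible curve, and hence this line. Then $1,f_i,f_j$ would be linearly
dependent, contrary to hypothesis. So the map is dominant, and $df_i,df_j$
are independent at some $y\in G(\CC)$.

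The differentials at $z=1$ of $f_i(yz)$ and $f_j(yz)$ are thus independent
linear forms on $\fg$. They remain independent on $\Ad(k)\fu$ for some
$k$, where $\fu$ is the tangent space of $\varphi$. This says that the
linear parts of $\psi_i$ and $\psi_j$ are independent at
$(g,h)=(yk,k^{-1})$.
\end{proof}

\begin{lemma}\label{lem:codim}
For each $i$, the set $Z_i$ of pairs $(g,h)$ for which $\psi_i(g,h;\cdot)$
vanishes identically has codimension at least two in $G\times G$.
\end{lemma}

\begin{proof}
Use the coordinates $(y,h)=(gh,h)$. Taking $\bs=0$ shows that $Z_i$ lies
in the hypersurface $\{f_i(y)=0\}\times G$. A component of codimension one
would therefore be $D\times G$, where $D$ is an irreducible component of
$\{f_i=0\}$. In that case
\[
 f_i\bigl(yh^{-1}\varphi(\bs)h\bigr)=0
 \qquad(y\in D,\ h\in G,\ \bs\in\A^d).
\]
The closure of the set of all these points $yh^{-1}\varphi(\bs)h$ is
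irreducible, contains $D$, and lies in $\{f_i=0\}$. It therefore equals
$D$. So $D$ is stable under right multiplication by all conjugates of
$u(\sigma)$, and hence by $U(\bsig)$. Since $U$ is dominant, $D=G$, which
is impossible.
\end{proof}

\section{Removing the local obstructions}\label{sec:move}

In this section $H\subset\SL_N$ is any connected algebraic group over
$\Q$, and $\Delta\subset H(\Z)$ is a Zariski dense subgroup. Every coset
of a finite-index subgroup of $\Delta$ is then Zariski dense. We define
$\Delta$-curves as before, and consider a family of forms
\begin{equation}\label{eq:family}
 \psi_i(x;\bs)=c_{i0}(x)+\sum_{k=1}^dc_{ik}(x)s_k\qquad(1\le i\le t),
\end{equation}
where the $c_{ik}\in\Q[H]$ are integer valued on $\Delta$.

\begin{theorem}\label{thm:move}
Assume the following.
\begin{enumerate}
\item There are $\Delta$-curves $u_1,\ldots,u_r$ whose product $U$ in
\eqref{eq:U} is dominant onto $H$.
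\item For each $i$, the common zero set $Z_i\subset H(\CC)$ of
$c_{i0},\ldots,c_{id}$ has codimension at least two.
\item The system $(c_{10},\ldots,c_{t0})$ is admissible on $\Delta$.
\end{enumerate}
Then the $x\in\Delta$ for which $\psi_1(x;\cdot),\ldots,\psi_t(x;\cdot)$
have no local obstruction are Zariski dense in $H$.
\end{theorem}

Avoiding a set of codimension two by moving along lines that miss it is a
device from the study of strong approximation; see \cite{CX,Wei}, and
\cite{CLX} for results on algebraic groups. Here the moves must also stay
inside $\Delta$, which may be thin.

Put $Z=\bigcup_iZ_i$. Fix $M\ge1$ such that every $Mc_{ik}$ is the
restriction to $H$ of a polynomial in the matrix entries with integer
coefficients. For $x\in\Delta$ set
\[
 \Bad(x)=\{p:\ p\text{ divides }c_{i0}(x),\ldots,c_{id}(x)
 \text{ for at least one }i\},
\]
where $p$ runs over the positive primes. This set is finite if
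$x\notin Z$. For $p\nmid M$, whether $p\in\Bad(x)$ depends only on $x$
modulo $p$.

\subsection{Curves that miss the degenerate locus}

\begin{lemma}\label{lem:miss}
There is a nonempty open set $\Omega_1\subset H\setminus Z$ with the
following property. If $x\in\Omega_1$, then for all $\gamma$ in a nonempty
open subset of $H$ none of the complex curves
\[
 \sigma\longmapsto\gamma u_j(\sigma)\gamma^{-1}x\qquad(1\le j\le r)
\]
meets $Z$.
\end{lemma}

\begin{proof}
The pairs $(x,\gamma)$ for which the $j$th curve meets $Z$ form the image of
\[
 Z\times H\times\A^1\longrightarrow H\times H,\qquad
 (z,\gamma,\sigma)\longmapsto
 \bigl(\gamma u_j(\sigma)^{-1}\gamma^{-1}z,\ \gamma\bigr).
\]
By (2), this image has dimension at most $2\dim H-1$. Remove the closures
of these $r$ images from $H\times H$, and let $\Omega_1$ be the first
projection of what remains. It is nonempty and open. It misses $Z$, because
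each curve passes through $x$ at $\sigma=0$.
\end{proof}

\subsection{A uniform statement for large primes}

\begin{lemma}\label{lem:escape}
There is a $P_0$ such that, for every prime $p>P_0$ and every $x\in\Delta$,
some $\bsig\in\Z^r$ satisfies $p\notin\Bad(U(\bsig)x)$.
\end{lemma}

\begin{proof}
The integer polynomial $\Phi=\prod_iMc_{i0}$ is not identically zero on
$H$, by (3). Expand
\[
 \Phi(U(\bsig)x)=\sum_\nu\Phi_\nu(x)\bsig^\nu,
\]
where the $\Phi_\nu$ are integer polynomials in the entries of $x$. Since
$U$ is dominant, they have no common zero on $H(\CC)$. By the
Nullstellensatz there are integer polynomials $\Psi_\nu$ and an integer
$D_0\ge1$ with $\sum_\nu\Psi_\nu\Phi_\nu=D_0$ on $H$.

Let $P_0$ exceed $D_0$ and the degrees of all the monomials $\bsig^\nu$
that occur. For $p>P_0$ and $x\in\Delta$, the polynomial
$\Phi(U(\bsig)x)$ is nonzero modulo $p$ and has degree less than $p$. So
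it is nonzero at some point of $\F_p^r$. At an integer lift $\bsig$ of
this point, $p$ divides none of the $c_{i0}(U(\bsig)x)$.
\end{proof}

\subsection{One move}

Enlarge $P_0$ so that $P_0\ge\max\{t,M\}$, and put
$Q=M\prod_{p\le P_0}p$. By (3), choose $x^*\in\Delta$ with
$\prod_ic_{i0}(x^*)$ coprime to $Q$. Given any nonempty open set
$\Omega\subset\Omega_1$, let
\[
 \cX=\{x\in\Delta\cap\Omega:\ x\equiv x^*\pmod Q\}.
\]
This set is nonempty. For $x\in\cX$ we have
$Mc_{i0}(x)\equiv Mc_{i0}(x^*)\pmod Q$, and so
\begin{equation}\label{eq:small}
 p\nmid c_{10}(x)\cdots c_{t0}(x)\qquad(x\in\cX,\ p\le P_0).
\end{equation}
In particular, $\Bad(x)$ is a finite set of primes larger than $P_0$.

\begin{lemma}\label{lem:step}
Let $x\in\cX$, let $p>P_0$ be prime, and let $1\le j\le r$ and
$\tau\in\Z$. There is an $x'\in\cX$ such that
\[
 x'\equiv u_j(\tau)x\pmod p,\qquad \Bad(x')\subset\Bad(x)\cup\{p\}.
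\]
\end{lemma}

\begin{proof}
The elements of $\Delta$ congruent to $1$ modulo $p$ are Zariski dense.
By Lemma~\ref{lem:miss}, we may choose one of them, $\gamma$, such that
$w(\sigma)=\gamma u_j(\sigma)\gamma^{-1}$ satisfies $w(\sigma)x\notin Z$
for all $\sigma\in\CC$. For each $i$, the polynomials
\[
 Mc_{ik}(w(\sigma)x)\in\Z[\sigma]\qquad(0\le k\le d)
\]
have no common complex zero. The ideal they generate in $\Z[\sigma]$
therefore contains a positive integer $R_i$. Let $R$ be the largest
divisor of $R_1\cdots R_t$ coprime to $p$. For every integer $\sigma$,
each prime of $\Bad(w(\sigma)x)$ other than $p$ divides $R$.

As $p\nmid QR$, infinitely many integers $\sigma$ satisfy
\[
 \sigma\equiv\tau\pmod p,\qquad\sigma\equiv0\pmod{QR}.
\]
Since $w(0)x=x\in\Omega$, all but finitely many of them give a point
$x'=w(\sigma)x$ of $\Omega$. Choose one. Then $x'\equiv u_j(\tau)x\pmod p$
and $x'\equiv x\pmod{QR}$, so $x'\in\cX$.

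Let $\ell\in\Bad(x')$ with $\ell\ne p$. Then $\ell\mid R$, so
$x'\equiv x\pmod\ell$. Also $\ell>P_0$ by \eqref{eq:small}, so
$\ell\nmid M$. Hence $\ell\in\Bad(x)$.
\end{proof}

\subsection{Completion of the argument}

\begin{proof}[Proof of Theorem~\ref{thm:move}]
Choose $x\in\cX$ with $\#\Bad(x)$ as small as possible. Suppose that
$p\in\Bad(x)$, and take $\bsig$ from Lemma~\ref{lem:escape}. Apply
Lemma~\ref{lem:step} successively with
$(j,\tau)=(1,\sigma_1),\ldots,(r,\sigma_r)$. We reach a point $x'\in\cX$
with
\[
 x'\equiv U(\bsig)x\pmod p,\qquad\Bad(x')\subset\Bad(x).
\]
The congruence gives $p\notin\Bad(x')$, contradicting the choice of $x$.
Thus $\Bad(x)$ is empty.

For $p\le P_0$, the point $\bs=0$ shows that there is no obstruction at
$p$, by \eqref{eq:small}. For $p>P_0$, no form $\psi_i(x;\cdot)$ is zero
modulo $p$. Their zero sets then cover at most $tp^{d-1}<p^d$ points of
$\F_p^d$. So the system has no local obstruction. Since $x\in\Omega$ and
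$\Omega\subset\Omega_1$ was an arbitrary nonempty open set, the theorem
follows.
\end{proof}

\begin{corollary}\label{cor:dense}
In addition to the hypotheses of Theorem~\ref{thm:move}, suppose that the
linear parts of the forms \eqref{eq:family} are nonzero and pairwise
nonproportional at some $x\in H(\CC)$. Then the pairs
$(x,\bs)\in\Delta\times\Z^d$ for which all $\psi_i(x;\bs)$ are prime are
Zariski dense in $H\times\A^d$.
\end{corollary}

\begin{proof}
The new condition holds on a nonempty open set. By Theorem~\ref{thm:move},
Proposition~\ref{prop:GTZ} therefore applies for a Zariski dense set of
$x\in\Delta$. For each of them, the closure of our set of pairs contains
$\{x\}\times\A^d$.
\end{proof}

\section{Proofs of the main theorems and their consequences}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $H=G\times G$, embedded block diagonally, take
$\Delta=\Gamma\times\Gamma$, and use the forms \eqref{eq:restricted}.
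They are integer valued on $\Delta\times\Z^d$, so their coefficients are
integer valued on $\Delta$. Condition (1) of Theorem~\ref{thm:move} follows
from Lemma~\ref{lem:generate}, applied in each factor. Condition (2) is
Lemma~\ref{lem:codim}. Condition (3) holds because $c_{i0}(g,1)=f_i(g)$.

By Lemma~\ref{lem:independent} and Corollary~\ref{cor:dense}, the triples
$(g,h,\bs)\in\Gamma\times\Gamma\times\Z^d$ with
$g\varphi(\bs)h\in\cP(\Gamma,\bff)$ are Zariski dense in
$G\times G\times\A^d$. The morphism $(g,h,\bs)\mapsto g\varphi(\bs)h$ is
onto $G$, so their images are Zariski dense in $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thin}]
Put $\varphi(\bs)=1+s_1X+s_2Y$. For integers $s_1,s_2$, this equals
$(1+X)^{s_1}(1+Y)^{s_2}\in\Gamma$ by \eqref{eq:squarezero}. Hence
$\varphi$ maps $\A^2$ into $G$, and it is a flat family for any
affine-linear functions of the entries. Its tangent space
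$\langle X,Y\rangle$ is separating by Lemma~\ref{lem:planes}. Apply
Theorem~\ref{thm:general}.
\end{proof}

In the next two proofs $\Gamma$ has finite index in $G(\Z)$ and $G(\R)$ is
noncompact, so $\Gamma$ is Zariski dense by Borel's density theorem
\cite{BorelDensity}. If $X\in\fg$ is rational and $X^2=0$, then
$\exp(kX)=1+kX$ lies in $\Gamma$ for some integer $k\ge1$. To apply
Corollary~\ref{cor:thin}, it is thus enough to find independent rational
$X,Y\in\fg$ satisfying \eqref{eq:squarezero}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The standard representation is absolutely irreducible, so $G(\CC)$ spans
the full matrix algebra by Burnside's theorem. The span of the matrices
$g-1$ is then a nonzero two-sided ideal, and hence the whole algebra.
Consequently $\tr(Ag)$ is constant on $G$ only for $A=0$, and $\bff$ has
finite complexity.

For $\SL_n$, choose $k\ge1$ such that $\Gamma$ contains $1+kE_{12}$,
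$1+kE_{23}$ and $1+kE_{13}$. Then
\begin{align*}
 \varphi(\bs)&=(1+ks_2E_{23})(1+ks_1E_{12})(1+ks_3E_{13})\\
 &=1+k(s_1E_{12}+s_2E_{23}+s_3E_{13})
\end{align*}
is a flat family. Its tangent space contains $\langle E_{13},E_{23}\rangle$
and $\langle E_{13},E_{12}\rangle$, which are conjugate to the planes
\eqref{eq:twoplanes}. So Lemma~\ref{lem:planes} and
Theorem~\ref{thm:general} apply.

The other groups are not of type $A$, and we use Corollary~\ref{cor:thin}.
For $\Sp_{2n}$ take $X=E_{1,n+1}$ and $Y=E_{2,n+2}$. In the orthogonal
case let $e_1,e_2,e_3$ be a basis of a rational totally isotropic subspace
for the associated bilinear form $(\cdot,\cdot)$, and put
\[
 Xv=(e_2,v)e_1-(e_1,v)e_2,\qquad Yv=(e_3,v)e_1-(e_1,v)e_3.
\]
These are independent elements of $\fg$. Both map into
$\langle e_1,e_2,e_3\rangle$ and vanish on it, which gives
\eqref{eq:squarezero}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:split}]
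Let $\alpha$ be the simple root for which $\theta-\alpha$ is a root. Take
nonzero rational $X\in\fg_\theta$ and $Y\in\fg_{\theta-\alpha}$. They
commute, since $2\theta-\alpha$ is not a root. The operator $X$ raises
$\langle\mu,\theta^\vee\rangle$ by two, so $X^2=0$ by the weight condition.

In the listed types $\alpha$ is long, so
$\langle\theta,\alpha^\vee\rangle=1$. The group $\SL_2$ attached to
$\alpha$ therefore acts on $\langle X,Y\rangle$ by its standard
representation, and $Y$ and $X+Y$ are conjugate to $X$. Thus
$Y^2=(X+Y)^2=0$, and $XY=YX=0$ follows. Apply Corollary~\ref{cor:thin}.
\end{proof}

\subsection{Symplectic matrices with prime entries}

\begin{proof}[Proof of Corollary~\ref{cor:symplectic}]
Suppose that the prime matrices are Zariski dense. No entry is constant on
the irreducible variety $V_m$, so one of them has no entry equal to
$\pm2$. Its columns $v_1,\ldots,v_{2n}$ have odd entries. Since $n\ge2$,
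\[
 (v_1-v_2)\tp J(v_{n+1}-v_2)=m.
\]
Both differences are divisible by two, so $4\mid m$.

Conversely, let $4\mid m$. Put $D=\diag(1,2,\ldots,2)$, of order $n$, and
$x_0=\diag(D,mD^{-1})\in V_m(\Z)$. We claim that for every prime $p$ there
are $g,h\in\Sp_{2n}(\F_p)$ such that $gx_0h$ has no zero entry. Let $v$ be
the column vector of length $2n$ with all entries one.

Modulo two we have $x_0\equiv E_{11}$. The symplectic group is transitive
on nonzero columns and on nonzero rows, so we can arrange
$gx_0h=vv\tp$.

For odd $p$, right multiplication by the symplectic matrix
$\diag(D^{-1},D)$ replaces $x_0$ by $\diag(I,mI)$. Suppose first that
$p\nmid m$. Let $C$ be a symmetric matrix of zeros and ones, of order $n$,
with row sums two: the all-ones matrix if $n=2$, and the adjacency matrix
of a cycle otherwise. The symplectic matrix
$L=\left(\begin{smallmatrix}I&C\\0&I\end{smallmatrix}\right)$ satisfies
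$v\tp JL=-v\tp$. Multiplying it by a symplectic transvection gives
\[
 g=(1-vv\tp J)L=L+vv\tp.
\]
All entries of $g$ are $1$ or $2$, so $g\diag(I,mI)$ has no zero entry
modulo $p$.

If $p$ is odd and $p\mid m$, let $K$ be the sum of the all-ones matrix of
order $n$ and $\diag(0,1,\ldots,1)$. It has determinant one and entries
$1$ or $2$. In the identity
\[
 \begin{pmatrix}I&0\\I&I\end{pmatrix}
 \begin{pmatrix}I&0\\0&0\end{pmatrix}
 \begin{pmatrix}K&K\\0&(K\tp)^{-1}\end{pmatrix}
 =\begin{pmatrix}K&K\\K&K\end{pmatrix}
\]
the two outer factors on the left are symplectic. This proves the claim.

Put $\Gamma=\Sp_{2n}(\Z)$. It surjects onto $\Sp_{2n}(\Z/q\Z)$ for every
$q$. So for each $k$, some element of $\Gamma x_0\Gamma$ has all entries
coprime to $k!$. This double coset is a finite union of cosets $\Gamma y$,
and one of these cosets contains such an element for infinitely many $k$.
For that $y$, the entries of $gy$ form an admissible system on $\Gamma$.
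They are linearly independent linear forms in $g$. As
$V_m=\Sp_{2n}\cdot y$, Theorem~\ref{thm:main} completes the proof.
\end{proof}

\subsection{Quadratic forms with prime coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Write $F(y)=ySy\tp$ with $S$ symmetric, so that $F(yg)$ has matrix
$gSg\tp$. Let $f_{ij}(g)$, for $i\le j$, be its coefficients. They are
admissible on $\SL_n(\Z)$, because this group surjects onto every
$\SL_n(\Z/q\Z)$.

Choose independent integer columns $w_1,w_2$ with $w_k\tp Sw_l=0$ for all
$k,l$, and put $b_k=Sw_k$. Since $n-2>2$, there is an integer column $a$
outside $\langle b_1,b_2\rangle$ with $w_1\tp a=w_2\tp a=0$. Then
$\varphi(\bs)=1+a(s_1w_1+s_2w_2)\tp$ has determinant one, and
\[
 \varphi(\bs)S\varphi(\bs)\tp=S+\sum_{k=1}^2s_k(ab_k\tp+b_ka\tp).
\]
We apply Corollary~\ref{cor:dense} to $H=\SL_n$, $\Delta=\SL_n(\Z)$ and
the affine-linear forms $\psi_{ij}(g;\bs)=f_{ij}(g\varphi(\bs))$. Condition
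(1) of Theorem~\ref{thm:move} follows from Lemma~\ref{lem:generate}, and
we have checked (3).

Put $\xi=ga$ and $\eta_k=gb_k$. Up to a nonzero constant depending only on
$(i,j)$, the coefficient of $s_k$ in $\psi_{ij}$ is
\begin{equation}\label{eq:formcoeff}
 \xi_i\eta_{k,j}+\xi_j\eta_{k,i}.
\end{equation}
The map $g\mapsto(\xi,\eta_1,\eta_2)$ is an orbit map onto the set of all
independent triples, so taking preimages under it preserves codimension.
If no $\xi_i$ vanishes, the linear forms
$\eta\mapsto\xi_i\eta_j+\xi_j\eta_i$ have distinct supports. Their
restrictions to a generic plane $\langle\eta_1,\eta_2\rangle$ are thus
nonzero and pairwise nonproportional.

It remains to check (2). For $i\ne j$, the two polynomials
\eqref{eq:formcoeff} are irreducible and not proportional, so their common
zeros have codimension two. For $i=j$, let $\rho$ be the $i$th row of $g$.
The map $g\mapsto\rho$ is an orbit map onto the nonzero rows. The constant
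term of $\psi_{ii}$ is $F(\rho)$, which is absolutely irreducible, while
the coefficient of $s_1$ is $2(\rho a)(\rho b_1)$. These two polynomials
are coprime, and (2) follows.

Corollary~\ref{cor:dense} gives a Zariski dense set of pairs $(g,\bs)$ with
all $\psi_{ij}(g;\bs)$ prime. The corresponding matrices $g\varphi(\bs)$
are Zariski dense in $\SL_n$.
\end{proof}

\subsection{Examples of infinite index}

\begin{proposition}\label{prop:thin}
For every $n\ge2$, some Zariski dense subgroup of infinite index in
$\Sp_{2n}(\Z)$ satisfies the hypothesis of Corollary~\ref{cor:thin}.
\end{proposition}

\begin{proof}
Put $X=E_{1,n+1}-E_{2,n+2}$ and $Y=E_{1,n+2}+E_{2,n+1}$. They lie in $\fg$
and satisfy \eqref{eq:squarezero}. Every nonzero real combination of them
has as its image the span $W$ of the first two basis vectors, and has
kernel $W^\perp$, the symplectic orthogonal of $W$.

For $\gamma_1,\ldots,\gamma_r\in\Sp_{2n}(\Z)$ put
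$X_j=\gamma_jX\gamma_j^{-1}$, $Y_j=\gamma_jY\gamma_j^{-1}$ and
$W_j=\gamma_jW$. Choose the $\gamma_j$ so that the product of the curves
$1+\sigma_jX_j$ is dominant, and $W_i\cap W_j^\perp=0$ for $i\ne j$. Both
requirements are Zariski open in $(\gamma_1,\ldots,\gamma_r)$. The first
is nonempty for a suitable $r\ge2$ by Lemma~\ref{lem:generate}, and the
second holds generically, so they can be met together.

In $\PP(\R^{2n})$ take pairwise disjoint compact neighborhoods $N_j$ of
$\PP(W_j)$ such that $N_i$ misses $\PP(W_j^\perp)$ for $i\ne j$. By
compactness there is a $c>0$ with
\[
 \|(aX_j+bY_j)v\|\ge c(|a|+|b|)\|v\|
 \qquad(a,b\in\R,\ [v]\in N_i,\ i\ne j).
\]
The vector on the left lies in $W_j$. Hence, for a large integer $k$,
every nontrivial element of
\[
 \Gamma_j=\{1+k(aX_j+bY_j):a,b\in\Z\}\cong\Z^2
\]
maps $N_i$ into $N_j$ for all $i\ne j$. By the ping-pong lemma, the group
$\Gamma$ generated by the $\Gamma_j$ is their free product. It is Zariski
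dense by the dominance condition, and its abelianization is infinite.
Finite-index subgroups of $\Sp_{2n}(\Z)$ have property (T), and hence
finite abelianization \cite[Chapter 1]{BHV}. So $\Gamma$ has infinite index.
\end{proof}

\section{Further remarks}\label{sec:remarks}

Theorem~\ref{thm:general} is not confined to functions of degree one. For
example, let $\Gamma$ have finite index in $\SL_n(\Z)$ with $n\ge4$. The
space $\langle E_{13},E_{14},E_{23},E_{24}\rangle$ is separating by
Lemma~\ref{lem:planes}, and $(1+X)^{-1}=1-X$ on it. So the theorem applies
to admissible systems of finite complexity that are affine-linear in the
entries of $g$ and $g^{-1}$ together.

We have not proved the conjecture of \cite{BGS} in full. It contains both
the twin prime conjecture and the problem of primes of the form $x^2+1$.
For linear forms, our argument needs an affine lattice of dimension at
least two inside $\Gamma$. It therefore says nothing about $\SL_2(\Z)$,
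since the quadric $ad-bc=1$ contains no affine plane, or about groups
without nontrivial unipotent elements.

Finally, we obtain Zariski density but no asymptotic formula. One translate
of a $d$-dimensional linear family supplies $\gg T^d/(\log T)^t$ prime
points of norm at most $T$, far fewer than the number expected in an
arithmetic group. A count of the right order along these lines would
require \eqref{eq:GTZ} uniformly for forms with large coefficients.

\begin{thebibliography}{99}

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette,
\emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{BorelDensity} A. Borel, Density and maximality of arithmetic
subgroups, \emph{J. Reine Angew. Math.} \textbf{224} (1966), 78--89.

\bibitem{Borel} A. Borel, \emph{Linear Algebraic Groups}, second edition,
Springer, 1991.

\bibitem{BGS} J. Bourgain, A. Gamburd and P. Sarnak, Affine linear sieve,
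expanders, and sum-product, \emph{Invent. Math.} \textbf{179} (2010),
559--644.

\bibitem{BK} J. Bourgain and A. Kontorovich, On representations of integers
in thin subgroups of $\SL_2(\Z)$, \emph{Geom. Funct. Anal.} \textbf{20}
(2010), 1144--1174.

\bibitem{CLX} Y. Cao, Y. Liang and F. Xu, Arithmetic purity of strong
approximation for homogeneous spaces, \emph{J. Math. Pures Appl.}
\textbf{132} (2019), 334--368.

\bibitem{CX} Y. Cao and F. Xu, Strong approximation with Brauer--Manin
obstruction for toric varieties, \emph{Ann. Inst. Fourier} \textbf{68}
(2018), 1879--1908.

\bibitem{CM} B. Cook and \'A. Magyar, Diophantine equations in the primes,
\emph{Invent. Math.} \textbf{198} (2014), 701--737.

\bibitem{GT1} B. Green and T. Tao, Linear equations in primes,
\emph{Ann. of Math.} \textbf{171} (2010), 1753--1850.

\bibitem{GT2} B. Green and T. Tao, The M\"obius function is strongly
orthogonal to nilsequences, \emph{Ann. of Math.} \textbf{175} (2012),
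541--566.

\bibitem{GTZ} B. Green, T. Tao and T. Ziegler, An inverse theorem for the
Gowers $U^{s+1}[N]$-norm, \emph{Ann. of Math.} \textbf{176} (2012),
1231--1372.

\bibitem{HN} T. Horesh and A. Nevo, Prime points in orbits: some instances
of the Bourgain--Gamburd--Sarnak conjecture, arXiv preprint.

\bibitem{Kostant} B. Kostant, Eigenvalues of a Laplacian and commutative
Lie subalgebras, \emph{Topology} \textbf{3}, suppl.~2 (1965), 147--159.

\bibitem{NS} A. Nevo and P. Sarnak, Prime and almost prime integral points
on principal homogeneous spaces, \emph{Acta Math.} \textbf{205} (2010),
361--402.

\bibitem{SGS} A. Salehi Golsefidy and P. Sarnak, The affine sieve,
\emph{J. Amer. Math. Soc.} \textbf{26} (2013), 1085--1105.

\bibitem{Wei} D. Wei, Strong approximation for a toric variety,
\emph{Acta Math. Sin. (Engl. Ser.)} \textbf{37} (2021), 95--103.

\end{thebibliography}
\end{document}
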